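# The exact Alexander–Orbach region for hierarchical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Where in dimension space can a critical percolation cluster on a hierarchical lattice have spectral dimension $4/3$? For lattices generated by one rule, Neroli excluded all pairs of chemical and resistance dimensions outside $(4/3,2)\times(2/3,1)$, and conjectured that $4/3$ never occurs. We remove self-similarity from this theorem and prove a converse: for lattices built from finitely many rules, the possible pairs are exactly $\{0<\zeta<1,\ d+\zeta>2\}$. The value $4/3$ is therefore attained, and we also attain it with a deterministic two-colour substitution. For one rule and one colour the conjecture remains open, but we prove it for every diamond lattice of dimension at least two, and with density one in families of composite rules.

## 1. Introduction

Alexander and Orbach [1] predicted that critical percolation clusters have spectral dimension $4/3$. Kozma and Nachmias [13] proved this in high dimensions. Hierarchical lattices [8] offer a setting in which the prediction can be tested by exact renormalisation. Hambly and Kumagai [9] treated a renormalised diffusion on the critical cluster of the diamond lattice, and general rules were studied in [2, 14, 15].

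Our starting point is Neroli's paper [16] on classical edge iterated graph systems (EIGS). Let $d$ and $\zeta$ be the Minkowski and resistance dimensions of the limiting cluster in its chemical metric. The main theorem [16, Theorem 5.4] states that the typical spectral dimension differs from $4/3$ whenever $(d,\zeta)$ lies outside the *window* $(4/3,2)\times(2/3,1)$. The spectral dimensions are nevertheless dense in $(1,2)$ [16, Theorem 5.6], and [16, Conjecture 5.7] asserts that none equals $4/3$. Three questions remain.

- Can sharper inequalities between the dimensions shrink the exceptional set?
- Does some hierarchical lattice have spectral dimension exactly $4/3$?
- Which classical lattices can be excluded inside the window, where the diamond lattice itself lies?

### 1.1. Hierarchical lattices of finite type

Following [16, Definition 1.2], a *classical rule* is a finite connected simple graph $R$ with two terminals such that:

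1. every edge lies on a simple terminal path;
2. the terminals are not adjacent, and no single edge separates them;
3. an involutive automorphism exchanges the terminals.

Let $\varphi_R(p)$ be the probability that Bernoulli-$p$ bond percolation *crosses* $R$, that is, joins its terminals. By [2, Theorem 3.1], $\varphi_R$ has a unique fixed point $p_c\in(0,1)$. Moreover $\varphi_R'(p_c)>1$, and $\varphi_R(p)-p$ has the sign of $p-p_c$ on $(0,1)$.

**Definition 1.1.** Let $\mathcal R$ be a finite set of classical rules with the same $p_c$, and let $\pi_1,\pi_2,\dots$ be probability laws on $\mathcal R$. Start from one edge $\Xi^0$. Obtain $\Xi^k$ by replacing each edge of $\Xi^{k-1}$, independently, by a rule of law $\pi_k$. We call $(\Xi^k)$ a *lattice of finite type*.

It is *deterministic* if every $\pi_k$ is a point mass, and *classical* if $|\mathcal R|=1$. When $\pi_k$ does not depend on $k$, it is a single-colour *random EIGS*.

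The crossing probability of $\Xi^n$ tends to zero below $p_c$ and to one above it. Let $\mathfrak C_n$ be the full cluster of the terminals at $p_c$, conditioned on crossing. Write $\ell_n$, $\lambda_n$ and $\rho_n$ for its expected terminal distance, terminal effective resistance and number of edges. The lattice is *regular* if its *dimension pair*
$$
(d,\zeta):=\lim_{n\to\infty}\Big(\frac{\log\rho_n}{\log\ell_n},\frac{\log\lambda_n}{\log\ell_n}\Big)
$$
exists. Classical lattices are regular, and their pair is that of [16].

### 1.2. Main results

We construct the scaling limit $\mathfrak C$ and its natural diffusion for every lattice of finite type. For a regular lattice we show that $\mathfrak C$ has chemical Minkowski dimension $d$ and typical spectral dimension
$$
\dim_{\mathrm S}(\mathfrak C)=\frac{2d}{d+\zeta}.
$$
Put
$$
\Omega:=\{(d,\zeta):0<\zeta<1,\ d+\zeta>2\},\qquad \Sigma:=\{(2\zeta,\zeta):2/3<\zeta<1\}.
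$$
The segment $\Sigma$ is the diagonal of the window.

**Theorem 4.3.** *The dimension pairs of regular lattices of finite type form exactly $\Omega$. Every point of $\Omega$ is attained by a deterministic lattice with three rules. The pairs of classical lattices are dense in $\Omega$.*

**Corollary 4.4.** *A regular lattice of finite type has $\dim_{\mathrm S}(\mathfrak C)=4/3$ if and only if its pair lies on $\Sigma$, and every point of $\Sigma$ occurs. The spectral dimensions form exactly $(1,2)$. Each of them, including $4/3$, is also attained by a random EIGS with two rules.*

This contains [16, Theorems 5.4 and 5.6], and the exceptional set is now optimal. Even for classical lattices, no closed constraint on $(d,\zeta)$ can remove a point of $\Sigma$.

Equality does not require randomness or aperiodicity. In a two-colour EIGS, each edge is replaced by the rule belonging to its colour.

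**Theorem 6.4.** *There is a deterministic two-colour EIGS with critical point $1/2$ and $\dim_{\mathrm S}(\mathfrak C)=4/3$. Both rules are classical, contain both colours, and have a colour-preserving terminal symmetry.*

Thus [16, Conjecture 5.7] becomes false if one allows a random rule, a level-dependent rule, or a second colour. We do not settle that conjecture as stated. We do prove it in two settings that reach inside the window.

**Theorem 5.1.** *If the rule consists of $b$ parallel paths of length $\ell$, with $b\ge\ell\ge2$, then $\dim_{\mathrm S}(\mathfrak C)>4/3$.*

These are all the diamond (Migdal–Kadanoff) lattices of ambient dimension at least two. A word in $\mathcal R$ defines a classical *composite rule*, by substituting its letters in turn.

**Theorem 5.2.** *If some composite rule has $\dim_{\mathrm S}(\mathfrak C)\ne4/3$, then so do all but a fraction $O(n^{-1/2})$ of the words of length $n$.*

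### 1.3. Earlier methods

Several tools are adapted from [16]: thinning, the moment recursion, path counting, Efron–Stein compactness, supersolutions, the Cauchy–Schwarz bound for $d+\zeta$, and the resolvent approach to the spectral dimension. That paper works around a stationary eigenlaw, which is unavailable here. Lemma 2.3 replaces it.

Level-dependent generators go back to the scale-irregular gaskets of Barlow and Hambly [3], and hybrids of two rules appear in [2]. For random metrics and resistances on hierarchical graphs, see [10, 7]; the submultiplicativity of expected resistances also appears in [7]. Marginal fixed points, of the kind used in Section 6, are familiar from physics work on hierarchical networks [4].

## 2. Chemical distance and resistance

Fix a lattice of finite type. Let $m\ge4$ be the largest number of edges of a rule, and put $\kappa:=\min_R\varphi_R'(p_c)>1$. Constants $c,C$ may depend on $\mathcal R$ and on the parameters of a statement, but not on the laws $\pi_k$ or on generations.

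An edge of $\Xi^k$ is a *cell* of generation $k$, and it is *open* if it is crossed. We couple the clusters from the top down. The root cell is open. Each cell independently draws its rule and a Bernoulli-$p_c$ configuration on it, conditioned on crossing if the cell is open and on noncrossing otherwise. Since every rule fixes $p_c$, generation $n$ is critical percolation on $\Xi^n$ conditioned on crossing. Let $\mathcal F_n$ be the finite $\sigma$-field of the first $n$ generations.

Fix $s\in\{1,2\}$. For an open generation-$k$ cell with weights $x_e\ge0$ on its open generation-$n$ edges, define
$$
F_{k,n}(x):=\min_I\sum_e x_e|I_e|^s,
$$
where $I$ ranges over unit terminal flows on those edges. This is the distance for $s=1$ and the resistance for $s=2$. It is increasing, concave and homogeneous, hence superadditive, and $F_{k,n}=F_{k,j}\circ F_{j,n}$. We always choose an acyclic minimiser, so $|I_e|\le1$.

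For a random variable $Y$, the notation $F_{k,n}(Y)$ means that the weights are independent copies of $Y$, independent of $\mathcal F_n$. Put
$$
a_{k,n}:=\mathbb E F_{k,n}(1),\qquad a_n:=a_{0,n},\qquad Z_{k,n}:=F_{k,n}(1)/a_{k,n}.
$$
Thus $a_n=\ell_n$ for $s=1$ and $a_n=\lambda_n$ for $s=2$.

By Russo's formula, a rule conditioned on crossing has on average at least $\kappa$ open pivotal edges. Each carries the whole flow. This and Jensen's inequality give, for $k\le j\le n$,
$$
\kappa^{j-k}a_{j,n}\le a_{k,n}\le a_{k,j}a_{j,n},\qquad m^{k-n}\le F_{k,n}(1)\le m^{n-k}.\tag{2.1}
$$

**Lemma 2.1.** *Let $\delta>0$. If $Y\ge0$ and $\mathbb P(Y\ge1)\ge\delta$, then*
$$
\mathbb P\big(F_{k,k+i}(Y)<m^{-i}\big)\le Ce^{-c2^i}.
$$

*Proof.* On this event the open edges of weight less than one contain a terminal path. Otherwise the flow would pass through a cut of at most $m^i$ edges of weight at least one, at a cost of at least $m^{-i}$.

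Before conditioning, those edges form a percolation of parameter at most $(1-\delta)p_c$. The probability is therefore at most $\Phi^{\circ i}((1-\delta)p_c)/p_c$, where $\Phi:=\max_R\varphi_R$. Finally, $\Phi(p)<p$ on $(0,p_c)$ and $\Phi(p)\le2^mp^2$. ∎

**Lemma 2.2.** *For every $q>0$, $\mathbb E(Z_{k,n}^q+Z_{k,n}^{-q})\le C_q$.*

*Proof.* The variable $\kappa Z_{k-1,n}$ is dominated by a sum of $m$ independent copies of $Z_{k,n}$. Take an integer $q$ with $\kappa^q\ge2m$. Expand the $q$th power, and bound the mixed terms by interpolating between the first and $q$th moments. This gives
$$
\mathbb E Z_{k-1,n}^q\le\tfrac12\mathbb E Z_{k,n}^q+m^q(\mathbb E Z_{k,n}^q)^{(q-2)/(q-1)}.
$$
Since $Z_{n,n}=1$, the positive moments are bounded.

Paley–Zygmund now gives $\mathbb P(Z_{k,n}\ge1/2)\ge c$. By Lemma 2.1 and (2.1),
$$
\mathbb P(Z_{k,n}<m^{-2i}/2)\le Ce^{-c2^i}\qquad(i\le n-k).
$$
The event is empty for larger $i$. This bounds the negative moments. ∎

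The next estimate says that weights which may vanish are still comparable with unit weights, uniformly in the depth.

**Lemma 2.3.** *For every $\delta>0$ there are $i_0$ and $c>0$ such that, whenever $Y\ge0$ and $\mathbb P(Y\ge1)\ge\delta$,*
$$
\mathbb E[F_{k,j+i_0}(Y)\mid\mathcal F_j]\ge cF_{k,j}(1)\quad(k\le j),\qquad \mathbb E F_{k,n}(Y)\ge c\,a_{k,n}\quad(k\le n).
$$

*Proof.* The second assertion follows from the first and (2.1), and is immediate when $n-k<i_0$.

Put $\eta:=4^{-m-1}$. By Lemma 2.1, for a suitable $i_0$ the values of the open generation-$j$ cells dominate $m^{-i_0}B_e$, where the $B_e\in\{0,1\}$ are independent and $\mathbb P(B_e=0)\le\eta$. Fix the graph of open generation-$j$ edges and write $F=F_{k,j}$. It suffices to prove $\mathbb E F(B)\ge F(1)/32$.

A cell of generation $j-i$ has *height* $i$. For such a cell $u$, let $S_u(z):=\sum_Pz^{|P|}$, summed over its simple terminal paths. Each path projects to one of at most $2^m$ paths in the rule, all of length at least two. Induction gives
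$$
2^mS_u(z)\le(2^mz)^{2^i}\qquad(0\le z\le2^{-m}).\tag{2.2}
$$

Let $s=1$. A path $P$ has at least half of its weights zero with probability at most $(2\sqrt\eta)^{|P|}=2^{-m|P|}$. By (2.2), with probability at least $1/2$ no path does, and then $F(B)\ge F(1)/2$.

Let $s=2$. Call a cell *short* if it is crossed by edges with $B_e=0$. By (2.2), a cell of height $i$ is short with probability at most $\gamma^{i+1}$, where $\gamma:=2^m\eta\le1/(4m^2)$. Let $H_e$ be the least height of a non-short cell containing $e$, or $j-k+1$ if there is none. Then $\mathbb P(H_e\ge i)\le\gamma^i$. Put
$$
x_e:=(2m^2)^{-H_e},
$$
so that $\mathbb E x_e^{-1}\le2$. Effective conductance is concave in the edge conductances. Jensen's inequality, which needs no independence, gives $\mathbb E F(x)^{-1}\le2/F(1)$. Hence, with probability at least $1/4$, the top cell is not short and $F(x)\ge F(1)/4$.

On that event let $I$ minimise $F(B)$, and let $I_u$ be its net flow through a cell $u$. Acyclicity gives $|I_e|\le|I_u|$ for $e\subset u$. A non-short cell of height $i$ has a cut of at most $m^i$ edges with $B_e=1$. For such a cell,
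$$
\sum_{e\subset u}I_e^2\le m^iI_u^2\le m^{2i}\sum_{e\subset u}B_eI_e^2.
$$
Grouping the edges by the value of $H_e$ yields
$$
F(x)\le\sum_ex_eI_e^2\le\sum_{i\ge0}2^{-i}F(B)=2F(B).
$$
So $F(B)\ge F(1)/8$ with probability at least $1/4$. ∎

Taking $Y=2Z_{j,n}$ gives the converse to submultiplicativity.

**Corollary 2.4.** *For $k\le j\le n$, $\ c\,a_{k,j}a_{j,n}\le a_{k,n}\le a_{k,j}a_{j,n}$.*

**Theorem 2.5.** *At every open generation-$k$ cell, $F_{k,n}(1)/a_n$ converges in $L^2$ as $n\to\infty$. The limits satisfy $X_k=F_{k,j}(X_j)$, and $\mathbb E(a_kX_k)^{\pm q}\le C_q$ for every $q>0$.*

*Proof.* We first prove compactness. Condition on $\mathcal F_j$ and use the weights $Z_e=Z_{j,n}$. Resampling $Z_e$ to $Z_e'$ increases $F_{k,j}(Z)$ by at most $Z_e'|I_e|^s$. Moreover,
$$
\sum_e|I_e|^{2s}\le F_{k,j}(Z)\max_eZ_e^{-1}.
$$
The one-sided Efron–Stein inequality, Lemma 2.2 and (2.1) give
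$$
\mathbb E\operatorname{Var}(Z_{k,n}\mid\mathcal F_j)\le C\frac{a_{j,n}}{a_{k,n}}\,\mathbb E\big[Z_{k,n}\max_eZ_e^{-1}\big]\le C_q(m^{1/q}/\kappa)^{j-k}.
$$
Choose $q$ with $m^{1/q}<\kappa$. Since $\mathcal F_j$ is finite, the sequence is relatively compact in $L^2$.

Let $X=(X_k)_{k\ge0}$ be a simultaneous subsequential limit. It satisfies the recursion and the moment bounds, with $\mathbb E X_0=1$ and $1\le a_k\mathbb E X_k\le C$. In particular $\mathbb P(2a_nX_n\ge1)\ge\delta_0$ for some $\delta_0>0$. It remains to show that $X$ is unique.

Suppose that $D=(D_k)$ is nonnegative and integrable, with $D_k\ge F_{k,j}(D_j)$ for all $k\le j$. Suppose also that $\mathbb P(a_nD_n\ge\theta)\ge\delta_0/2$ for some $\theta>0$ and infinitely many $n$. For these $n$ and $j=n-i_0$, Lemma 2.3 and concavity give
$$
\mathbb E[D_k\mid\mathcal F_j]\ge c\theta F_{k,j}(1)/a_n\ge c'\theta\,\mathbb E[X_k\mid\mathcal F_j].
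$$
By martingale convergence,
$$
D_k\ge c'\theta X_k\qquad\text{for every }k.\tag{2.3}
$$

Let $X'$ be another limit. By (2.3), there are optimal constants $0<\alpha\le\beta<\infty$ with $\alpha X_k\le X_k'\le\beta X_k$ for all $k$. By superadditivity, both $X'-\alpha X$ and $\beta X-X'$ satisfy $D_k\ge F_{k,j}(D_j)$. Their sum is $(\beta-\alpha)X$. If $\alpha<\beta$, one of them therefore satisfies (2.3) with $\theta=(\beta-\alpha)/4$, contradicting optimality. So $\alpha=\beta$, and the means at $k=0$ give $X'=X$. ∎

**Lemma 2.6.** *There is $c>0$ with $\lambda_n\le(1-c)^n\ell_n$.*

*Proof.* Display $s$ as a superscript, and put $G_j:=F^{(2)}_{0,j}(F^{(1)}_{j,n}(1))$. Then $\mathbb E G_0=\ell_n$ and $\mathbb E G_n=\lambda_n$. For $j<n$ let
$$
Y:=F^{(1)}_{j+1,n}(1),\qquad \Delta:=F^{(1)}_{j,j+1}(Y)-F^{(2)}_{j,j+1}(Y)\ge0.
$$

In a fully open rule with positive weights, resistance is strictly smaller than distance. Indeed, an edge carrying the whole electrical current would separate the terminals, so the flow along a geodesic is not the electrical minimiser. By continuity, the gap is bounded below on compact sets of positive weights. Lemma 2.2 therefore gives $\mathbb P(\Delta\ge c\,a^{(1)}_{j,n})\ge c$.

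Superadditivity, Lemma 2.3 and concavity now yield
$$
\mathbb E(G_j-G_{j+1})\ge\mathbb E F^{(2)}_{0,j}(\Delta)\ge c\,\lambda_j\,a^{(1)}_{j,n}\ge c\,\mathbb E G_j.\qquad∎
$$

## 3. Diffusion limit and spectral dimension

Write $V_k:=V(\mathfrak C_k)$. These sets increase with $k$.

**Definition 3.1.** A generation-$k$ *piece* is one of the following.

- Type $\mathsf c$: an edge of $\mathfrak C_k$. Its *roots* are its two endpoints.
- Type $\mathsf u$: a closed cell together with one endpoint in $V_k$, which is its only root.

The *children* of a piece are the next-generation pieces in its cell that are joined to its roots inside that cell.

Each piece has at most $2m$ children. Let $\mathbf M_k$ be the $2\times2$ matrix of mean offspring numbers at step $k$, with rows indexed by the parent type. All its entries lie in $[c,2m]$. For the off-diagonal entries, close one edge of an otherwise open rule, or open only one edge at the root.

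Let $\rho_{k,n}$ be the $(\mathsf c,\mathsf c)$ entry of $\mathbf M_{k+1}\cdots\mathbf M_n$, so that $\rho_{0,n}=\rho_n$. For $n>k$ all entries of this product are comparable, and
$$
\rho_{k,j}\rho_{j,n}\le\rho_{k,n}\le C\rho_{k,j}\rho_{j,n},\qquad\rho_{k,n}\ge2^{n-k}.\tag{3.1}
$$
Let $N_n(A)$ count the edges of $\mathfrak C_n$ descending from a piece $A$.

**Lemma 3.2.** *For a generation-$k$ piece $A$, $N_n(A)/\rho_n$ converges almost surely and in $L^2$ to a limit $W_A$. Given $\mathcal F_k$, the variable $\rho_kW_A$ has mean at least $c$ and uniformly bounded moments of every order. If $A$ has type $\mathsf c$, then $W_A>0$ almost surely.*

*Proof.* Condition on $\mathcal F_k$, and let $Q_j$ count all generation-$j$ descendants of $A$. Let $Q$ be $Q_n$ or $N_n(A)$. The increment $\mathbb E[Q\mid\mathcal F_{j+1}]-\mathbb E[Q\mid\mathcal F_j]$ is a sum of at most $Q_j$ conditionally independent centred terms, one for each cell. Each term is bounded by $C\rho_{j,n}$. The $L^{2q}$ norm of the increment is thus at most $C_q\rho_{j,n}\|Q_j\|_q^{1/2}$.

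Induction over $q=1,2,4,\dots$, using (3.1), bounds this norm by $C_q\rho_{k,n}2^{-(j-k)/2}$ and gives $\|Q\|_q\le C_q\rho_{k,n}$.

Positive matrices contract Hilbert's projective metric. Hence, for a generation-$j$ piece $B$,
$$
\mathbb E[N_n(B)\mid\mathcal F_j]/\rho_n=h_j(B)(1+O(e^{-c(n-j)})),
$$
where $h_j(B)\asymp1/\rho_j$ depends only on $j$ and the type of $B$. Taking $j$ halfway between $k$ and $n$ shows that $N_n(A)/\rho_n$ is Cauchy in $L^2$ at an exponential rate. This proves convergence and the moment assertions.

By Paley–Zygmund, $\mathbb P(W_A>0)\ge c$. After $i$ generations, a $\mathsf c$-piece contains at least $2^i$ conditionally independent $\mathsf c$-pieces. Its limit is therefore positive almost surely. ∎

Write $W$ for the limit at the root cell. For an open cell $e$, write $F_{e,n}(1)$ and $X_e$ for the variables of Theorem 2.5. The rest of this section uses only the following properties, which lets us reuse it in Section 6.

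**Lemma 3.3.** *For $s=1,2$ and some $\theta<1$, the following hold.*

**(P1)** *For each $k$, the first $k$ generations of pieces of $\mathfrak C_n$, with the values $F_{e,n}(1)/a_n$ and $N_n(A)/\rho_n$, converge in probability. The limits $X_e>0$ satisfy the flow recursion. The limits $W_A$ are additive over children, and positive for type $\mathsf c$.*

**(P2)** *For $j\ge k$, the ratios $a_j/a_k$ and $\rho_j/\rho_k$ lie in $[c\theta^{k-j},C^{j-k}]$. Over open generation-$k$ cells, $\sup_n\mathbb E\max_eF_{e,n}(1)/a_n\le C\theta^k$.*

**(P3)** *Almost surely, uniformly over generation $k$, $X_e=a_k^{-1}e^{o(k)}$ and $W_A\le\rho_k^{-1}e^{o(k)}$. The numbers of pieces and of $\mathsf c$-pieces are both $\rho_ke^{o(k)}$.*

**(P4)** *The expected sum of $W_A$ over generation-$(k+2i)$ pieces with a root in $V_k$ is at most $C\theta^i$.*

*Proof.* Theorem 2.5 and Lemma 3.2 give (P1). A maximum of $2m^k$ variables with bounded $q$th moments has $L^q$ norm $O(m^{k/q})$. Taking $q$ large and using (2.1), Corollary 2.4 and (3.1) gives (P2). The same bound, Markov's inequality and Borel–Cantelli give (P3), since also $|E(\mathfrak C_k)|/\rho_k\to W>0$.

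For (P4), a generation-$j$ piece has a $\mathsf c$-child with conditional probability at least $c$. Since terminals are not adjacent, that child has an endpoint outside $V_j$. It has in turn a $\mathsf c$-child at this endpoint, with no root in $V_j$. By Lemma 3.2, this grandchild carries a fixed fraction of the expected mass. A piece of later generation with a root in $V_k$ inherits that root from its parent. The expected sum thus contracts by a fixed factor every two generations. ∎

**Theorem 3.4.** *There is a random compact space $\mathfrak C$, with topologically equivalent metrics $d_{\mathrm{ch}}$ and $R_*$ and a full-support probability measure $\mu$, with the following properties.*

*Equip $\mathfrak C_n$ with its degree probability measure and with either its graph metric divided by $\ell_n$ or its resistance metric divided by $\lambda_n$. It converges in probability, in the Gromov–Hausdorff–Prokhorov sense, to $(\mathfrak C,d_{\mathrm{ch}},\mu)$ or $(\mathfrak C,R_*,\mu)$, respectively. Simple random walk from a terminal, accelerated by $2|E(\mathfrak C_n)|\lambda_n$, converges in law to a diffusion on $\mathfrak C$.*

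*Proof.* The weights $X_e$ on the generation-$k$ $\mathsf c$-pieces define a shortest-path metric ($s=1$) and a resistance metric ($s=2$) on $V_k$. The recursion makes these compatible in $k$. Complete $\bigcup_kV_k$ in each metric. A compatible sequence of finite networks determines a resistance form $\mathcal E$ on the resistance completion [11, Theorems 2.12–2.13].

Each root of a child is joined to a root of its parent by at most $m$ open cells. In either metric, the roots of all descendants of a generation-$k$ piece therefore form a set of diameter at most
$$
2m\sum_{j\ge k}\ \max_{e\text{ of generation }j}X_e=a_k^{-1}e^{o(k)}.\tag{3.2}
$$
By (P2), the corresponding bound in the rescaled $\mathfrak C_n$ has expectation $O(\theta^k)$, uniformly in $n$.

Let $\mathbb T$ be the compact space of infinite lines of descent $(A_k)$. By (3.2), taking limits of roots maps $\mathbb T$ continuously onto each completion. Two lines have the same image if their pieces share a root in every generation.

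Suppose instead that $A_k$ and $A_k'$ have no common root. Their chemical distance is at least the least generation-$k$ weight. The harmonic extension of the indicator of the roots of $A_k$ has finite energy, and equals one on $A_k$ and zero on $A'_k$. So their resistance distance is positive too. Both completions are thus the same quotient $\mathfrak C$ of $\mathbb T$.

Give the lines through $A$ mass $W_A/W$, and let $\mu$ be the image measure. Every vertex is a root of arbitrarily small $\mathsf c$-pieces, so $\mu$ has full support.

Project each generation-$k$ piece and its mass to one of its roots. The projected spaces converge by (P1), and the diameter bounds control the projection errors. This proves both metric–measure limits.

The form $\mathcal E$ is regular by compactness [12, Corollary 6.4]. It is strongly local by (3.2): if $f$ is constant near the support of $g$, every term of the generation-$k$ mixed energy vanishes for large $k$. It therefore defines a diffusion with speed measure $\mu$.

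By [5, Theorem 1.2], pointed measured convergence of compact resistance spaces implies convergence in law of the associated processes, in a common embedding. Apply this along almost surely convergent subsequences. It gives the assertion for continuous-time walks, and the law of large numbers removes the holding times. ∎

For a classical lattice this is the limit of [16], up to constant factors in the metrics. Let $p_t$ be the heat kernel relative to $\mu$. The spectral dimension at $x$ is
$$
\lim_{t\downarrow0}\frac{2\log p_t(x,x)}{\log(1/t)}.
$$

**Theorem 3.5.** *For a regular lattice, almost surely, $(\mathfrak C,d_{\mathrm{ch}})$ has Minkowski dimension $d$, and the spectral dimension is $2d/(d+\zeta)$ at $\mu$-almost every point.*

*Proof.* By (P3) and (3.2), $\mathfrak C$ is covered by $\rho_ke^{o(k)}$ sets of diameter at most $\ell_k^{-1}e^{o(k)}$. The set $V_{k+1}$ has a new vertex in each generation-$k$ $\mathsf c$-piece, and its points are $\ell_k^{-1}e^{-o(k)}$-separated. Interpolating by (P2) gives the Minkowski dimension.

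We use two general facts about compact resistance spaces with a full-support measure [16, Lemmas B.5, B.6 and B.8]. First,
$$
G_\sigma(x):=\int_0^\infty e^{-\sigma t}p_t(x,x)\,dt=\sup_{f\ne0}\frac{f(x)^2}{\mathcal E(f)+\sigma\|f\|_{L^2(\mu)}^2}.
$$
Second, if $G_\sigma(x)=\sigma^{\beta-1+o(1)}$ as $\sigma\to\infty$, with $0<\beta<1$, then $p_t(x,x)=t^{-\beta+o(1)}$ as $t\downarrow0$.

By (P3), the pieces with $W_A<\rho_k^{-1}e^{-\varepsilon k}$ have total mass at most $e^{-\varepsilon k+o(k)}$. Combine this with (P4) and Borel–Cantelli. Almost every line $(A_k)$ satisfies $W_{A_k}=\rho_k^{-1}e^{o(k)}$. Moreover, for each rational $\eta>0$, the piece $A_{k+\lceil\eta k\rceil}$ eventually has no root in $V_k$. Let $x$ be the image of such a line, and take $\sigma=\rho_k\lambda_k$.

Average $f(x)^2\le2f(y)^2+2R_*(x,y)\mathcal E(f)$ over the lines through $A_k$. This gives
$$
G_\sigma(x)\le\frac{2W}{\sigma W_{A_k}}+2\operatorname{diam}_{R_*}A_k\le\lambda_k^{-1}e^{o(k)}.
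$$

For the reverse bound, put $n=k+\lceil\eta k\rceil$. Let $f$ be the harmonic extension from $V_n$ of the indicator of the roots of $A_n$. Then $f(x)=1$, $0\le f\le1$, and $f$ vanishes on every generation-$k$ piece other than $A_k$. At most $m^{n-k}$ edges contribute to its energy. Hence
$$
\mathcal E(f)\le\lambda_ke^{C\eta k+o(k)},\qquad\sigma\|f\|^2\le\lambda_ke^{o(k)}.
$$
Letting $\eta\downarrow0$ gives $G_{\rho_k\lambda_k}(x)=\lambda_k^{-1}e^{o(k)}$. Interpolate in $\sigma$ by monotonicity, and take $\beta=d/(d+\zeta)$. ∎

## 4. The exact Alexander–Orbach region

Suppose first that $\pi_k$ does not depend on $k$. Corollary 2.4, (3.1) and Fekete's lemma give growth factors $\ell^{\mathrm{ch}},\rho,\lambda$ with
$$
(\log\ell_n,\log\rho_n,\log\lambda_n)=n(\log\ell^{\mathrm{ch}},\log\rho,\log\lambda)+O(1).\tag{4.1}
$$
The error depends only on $\mathcal R$. Such a lattice is regular, and $\dim_{\mathrm S}(\mathfrak C)-4/3$ has the sign of $\rho-\lambda^2$.

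**Lemma 4.1.** *The pair of every regular lattice of finite type lies in $\Omega$.*

*Proof.* The bounds $\kappa^n\le\lambda_n\le(1-c)^n\ell_n$ and $\ell_n\le m^n$ give $0<\zeta<1$.

The electrical unit flow uses only edges all of whose ancestors have type $\mathsf c$. Their expected number is $\prod_{k\le n}(\mathbf M_k)_{\mathsf{cc}}$. The terminal distance is at most $\sum_e|I_e|$, so two applications of Cauchy–Schwarz give
$$
\ell_n^2\le\lambda_n\prod_{k\le n}(\mathbf M_k)_{\mathsf{cc}}.
$$
Positivity of the off-diagonal entries gives
$$
\rho_{k,k+2}\ge(1+c)(\mathbf M_{k+1})_{\mathsf{cc}}(\mathbf M_{k+2})_{\mathsf{cc}}.
$$
Thus $\rho_n\lambda_n\ge(1+c)^{\lfloor n/2\rfloor}\ell_n^2$, and $d+\zeta>2$. ∎

For the converse we need many rules with exactly the same critical point. We use the self-dual Wheatstone bridge $\mathsf W$. It has terminals $\beta^\pm$, inner vertices $x,y$, and edges
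$$
e_1=\beta^+x,\quad e_2=\beta^+y,\quad e_3=x\beta^-,\quad e_4=y\beta^-,\quad e_5=xy.
$$
Its half-turn exchanges $e_1$ with $e_4$ and $e_2$ with $e_3$. With all edges open, its terminal distance is two and its resistance is one.

Open $e_1,e_4$ with probability $a$, open $e_2,e_3$ with probability $a'$, and open $e_5$ with probability $b$. Conditioning on $e_5$ gives the crossing probability
$$
\omega(a,a',b)=b\big(1-(1-a)(1-a')\big)^2+(1-b)\big(1-(1-aa')^2\big).
$$
Consequently
$$
1-\omega(a,a',b)=\omega(1-a',1-a,1-b),\qquad\omega(a,1-a,\tfrac12)=\tfrac12.\tag{4.2}
$$

**Lemma 4.2.** *The pairs of classical rules with $p_c=1/2$ are dense in $\Omega$.*

*Proof.* Fix $(d,\zeta)\in\Omega$. For a large integer $L$, put $w:=\lceil L^{1-\zeta}\rceil$ and $M:=\lceil L^d\rceil$. Since $d+\zeta>2$, we have $Lw\le M$. Constants in this proof do not depend on $L$.

Let $S$ be a series chain of $L$ bundles of $w$ parallel edges and one bundle of $M$ parallel edges. Its dual $S^*$ consists of $L$ paths of length $w$ and one path of length $M$, all in parallel. At parameter $1/2$, their crossing probabilities add up to one.

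In $\mathsf W$, replace $e_1,e_4$ by copies of $S$ and $e_2,e_3$ by copies of $S^*$, respecting the half-turn. Then replace every edge of the resulting multigraph by a copy of $\mathsf W$, which we call a *link*. The result is a classical rule with at most $45M$ edges. By (4.2), its critical point is $1/2$.

Let $\mathcal G$ be the event that neither copy of $S^*$ is crossed, and that at least a quarter of the links are crossed in every bundle of both copies of $S$. Even conditionally on crossing, $\mathbb P(\mathcal G^c)\le CLe^{-cw}$, which is smaller than every power of $L$. On $\mathcal G$, a terminal flow passes in series through $S$, $e_5$ and $S$.

A crossed link has distance and resistance at most three. Hence $a_1\le CLw^{1-s}$, and (2.1) gives $a_n\le(CLw^{1-s})^n$. The large bundle gives $\rho_1\ge M/8$, so $M/8\le\rho\le45M$.

For the lower bound on $a_n$, put $y_n:=(Lw^{1-s}/2)^n$. We claim that
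$$
\mathbb P(F_{0,n}(1)<y_n)\le\frac1{80w}.
$$
This is clear for $n=0$. Assuming it at depth $n$, give every edge of the rule an independent weight with the law of $F_{0,n}(1)$.

Consider the $L$ small bundles in one copy of $S$. Call a bundle *bad* if one of its $5w$ edges has weight below $y_n$. The bundles are independently bad with probability at most $1/16$. At least half are bad with probability at most $2^L16^{-L/2}=2^{-L}$. A unit flow through any other bundle costs at least $y_nw^{1-s}$, even if all its edges are open. Therefore
$$
\mathbb P(F_{0,n+1}(1)<y_{n+1})\le2^{-L}+\mathbb P(\mathcal G^c)\le\frac1{80w}.
$$

We have shown that $\ell^{\mathrm{ch}}\asymp L$, $\lambda\asymp L^\zeta$ and $\rho\asymp L^d$. The pair of the rule tends to $(d,\zeta)$ as $L\to\infty$. ∎

**Theorem 4.3.** *The dimension pairs of regular lattices of finite type form exactly $\Omega$. Every point of $\Omega$ is attained by a deterministic lattice with three rules. The pairs of classical lattices are dense in $\Omega$.*

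*Proof.* By Lemmas 4.1 and 4.2, only attainment remains. Fix $z\in\Omega$. Since $\Omega$ is open, $z$ is a convex combination $\sum_{i=1}^3\alpha_iz_i$ of the pairs of three classical rules $R_i$ with $p_c=1/2$. Let $\ell_i^{\mathrm{ch}}$ be their chemical growth factors.

In round $j=1,2,\dots$, use each $R_i$ in turn for $\lfloor j\alpha_i/\log\ell_i^{\mathrm{ch}}\rfloor$ consecutive steps. By Corollary 2.4, (3.1) and (4.1), this run adds $j\alpha_i(1,z_i)+O(1)$ to $(\log\ell_n,\log\rho_n,\log\lambda_n)$. Throughout round $j$, this vector is therefore $\frac12j^2(1,z)+O(j)$. The lattice is regular, with pair $z$. ∎

**Corollary 4.4.** *A regular lattice of finite type has $\dim_{\mathrm S}(\mathfrak C)=4/3$ if and only if its pair lies on $\Sigma$, and every point of $\Sigma$ occurs. The spectral dimensions form exactly $(1,2)$. Each of them, including $4/3$, is also attained by a random EIGS with two rules.*

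*Proof.* The line $d=2\zeta$ meets $\Omega$ in $\Sigma$, and $2d/(d+\zeta)$ maps $\Omega$ onto $(1,2)$. Theorems 3.5 and 4.3 give the first two assertions.

Given a value in $(1,2)$, Lemma 4.2 supplies rules $R_0,R_1$ with $p_c=1/2$ whose spectral dimensions lie on either side of it. Take $\pi_k=(1-\tau)\delta_{R_0}+\tau\delta_{R_1}$. For fixed $n$, the quantities $\rho_n$ and $\lambda_n$ are polynomials in $\tau$. The error in (4.1) is uniform in $\tau$, so $\rho$ and $\lambda$ are continuous. Apply the intermediate value theorem. ∎

## 5. Classical lattices inside the window

**Theorem 5.1.** *If the rule consists of $b$ parallel paths of length $\ell$, with $b\ge\ell\ge2$, then $\dim_{\mathrm S}(\mathfrak C)>4/3$.*

*Proof.* Put $p:=p_c$ and $q:=p^\ell$, so that $1-p=(1-q)^b$. Let $J$ be the number of open paths, given crossing. Let $J'$ be the number of closed edges on a path, given that the path fails. Both are binomial variables conditioned to be positive, with means
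$$
\nu=\frac{bq}{p}>1,\qquad\nu'=\frac{\ell(1-p)}{1-q}\ge1.
$$

*Resistance.* By (2.1), $\lambda\le\lambda_1=\ell\,\mathbb E(1/J)$. Let $G$ be geometric on $\{1,2,\dots\}$ with mean $\nu$. The ratio $\mathbb P(J=j)/\mathbb P(G=j)$ is log-concave, so it exceeds one on an interval of integers. Subtract from $1/j$ a chord, chosen so that the difference is nonpositive on this interval and nonnegative outside it. Since $J$ and $G$ have the same mean,
$$
\mathbb E\frac1J\le\mathbb E\frac1G=\frac{\log\nu}{\nu-1}<\nu^{-1/2}.
$$
Thus $\lambda^2<\ell^2/\nu$.

*Mass.* Give weight two to $\mathsf c$-pieces and weight one to $\mathsf u$-pieces. Given $J'$, the initial open run of a failed path has mean length $(\ell-J')/(J'+1)$. One end of such a path thus contributes expected weight
$$
\mathbb E\,\frac{2\ell+1-J'}{J'+1}\ge\mathbb E\,\frac{\ell}{J'}\ge\frac{\ell}{\nu'}.
$$
The first inequality is $(\ell-J')(J'-1)\ge0$. An open path contributes $2\ell\ge2\ell/\nu'$. Therefore $\mathbf M(2,1)^{\mathsf T}\ge(b\ell/\nu')(2,1)^{\mathsf T}$, and $\rho\ge b\ell/\nu'$.

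*Comparison.* Put $\chi(x):=\log x\,\log(1-x)$ and $\psi(x):=\chi(x)^2/(x(1-x))$. Then $b/\ell=\chi(p)/\chi(q)$, and the two bounds give
$$
\frac{\rho}{\lambda^2}>\frac{b^2q(1-q)}{\ell^2p(1-p)}=\frac{\psi(p)}{\psi(q)}.
$$
Let $\Lambda(x):=(1-x)/\log(1/x)=\int_0^1x^t\,dt$, so that $\Lambda'\ge1/2$ on $(0,1)$. For $x<1/2$,
$$
\begin{aligned}
x(1-x)(\log\chi)'&=\Lambda(1-x)-\Lambda(x)>0,\\
x(1-x)(\log\psi)'&=2\big(\Lambda(1-x)-\Lambda(x)\big)-(1-2x)\ge0.
\end{aligned}
$$
Both $\chi$ and $\psi$ are symmetric about $1/2$. So $\chi(p)\ge\chi(q)$ implies $|p-\frac12|\le|q-\frac12|$, and hence $\psi(p)\ge\psi(q)$. ∎

For $b=\ell\ge3$ we have $q=1-p\le e^{-\ell q}$, so $\nu\le2\log\ell$. Concavity of conductance gives $\lambda\ge\ell/\nu$. Also $\ell^{\mathrm{ch}}=\ell$, and $\lambda^2<\rho<\ell^2$, the last inequality holding because both row sums of the ambient mass-transfer recursion lose inactive cells [15, Lemma 3.2]. These pairs therefore approach the corner $(2,1)$ from inside the window, and their spectral dimensions tend to $4/3$.

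**Theorem 5.2.** *Let $\mathcal R$ be a finite set of classical rules with the same $p_c$. If some composite rule has $\dim_{\mathrm S}(\mathfrak C)\ne4/3$, then so do all but a fraction $O(n^{-1/2})$ of the words of length $n$.*

*Proof.* For a word $\mathbf w$ of length $n$, put $\Delta_0(\mathbf w):=\log(\rho_n/\lambda_n^2)$, computed with this sequence of rules. Put $\Delta(\mathbf w):=\log(\rho/\lambda^2)$ for its composite rule. By Corollary 2.4 and (3.1), there is $K$ such that
$$
|\Delta_0(\mathbf{vw})-\Delta_0(\mathbf v)-\Delta_0(\mathbf w)|\le K.
$$
Since $\Delta(\mathbf w)=\lim_j\Delta_0(\mathbf w^j)/j$, we have $|\Delta-\Delta_0|\le K$ and $\Delta(\mathbf w^j)=j\Delta(\mathbf w)$.

If $\Delta(\mathbf w)/|\mathbf w|$ is constant, it is nonzero and we are done. Otherwise, taking powers gives words $\mathbf x,\mathbf y$ of equal length with $\Delta_0(\mathbf y)-\Delta_0(\mathbf x)>6K$. Replacing a block $\mathbf x$ by $\mathbf y$ in any word then strictly increases $\Delta$.

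Cut a uniform word of length $n$ into blocks of this length. Except with exponentially small probability, $N\ge cn$ blocks belong to $\{\mathbf x,\mathbf y\}$. Condition on their positions and on all other letters. The choices with $\Delta=0$ form an antichain in $\{\mathbf x,\mathbf y\}^N$. As in Erdős's solution of the Littlewood–Offord problem [6], Sperner's theorem bounds their proportion by $N^{-1/2}$. ∎

## 6. A deterministic two-colour system with spectral dimension 4/3

With two colours, the critical orbit can approach a marginal fixed point at which one colour is open and the other closed. The growth factors then become integers that we can prescribe.

Let $w$ be a sufficiently large multiple of eight, and put
$$
D:=\frac{5w^2-2w}{8},\qquad\lambda:=5w^2+3D-1,\qquad r:=(\lambda-1)w,\qquad h:=(\lambda-1)D.
$$
Then $r$ and $h$ are even, and $r\ge5w^3$.

Let $\mathsf W_\bullet$ and $\mathsf W_\circ$ be the all-black and all-white bridges. Let $\mathsf Z_\bullet$ and $\mathsf Z_\circ$ have $e_1,e_4$ black and $e_2,e_3$ white, with $e_5$ black and white respectively.

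- **Black rule.** Take $r+1$ bundles in series. The middle bundle is one black edge in parallel with $h$ copies of $\mathsf Z_\circ$. Every other bundle is $w$ parallel copies of $\mathsf W_\bullet$.
- **White rule.** Take $r+1$ chains in parallel. One chain is a white edge with $h/2$ copies of $\mathsf Z_\bullet$ in series on each side. Every other chain is $w$ copies of $\mathsf W_\circ$ in series.

In each rule, call the lone edge *central*. Both rules are classical, with a colour-preserving terminal symmetry. Both have
$$
m=1+5h+5rw=\lambda^2+2h\le2\lambda^2
$$
edges. We start from a black edge, and open all edges of $\Xi^n$ with the same probability $p$.

Let $x_n$ be the probability that a white cell of depth $n$ is crossed, and $y_n$ the probability that a black one is not. Put $\gamma(x,y):=\omega(1-y,x,x)$. By (4.2),
$$
x_{n+1}=f(x_n,y_n),\qquad y_{n+1}=f(y_n,x_n),
$$
where
$$
f(x,y):=1-\big(1-x(1-\gamma(y,x))^h\big)\big(1-\varphi_{\mathsf W}(x)^w\big)^r.
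$$

**Lemma 6.1.** *For both colours, the crossing probability tends to one if $p>1/2$ and to zero if $p<1/2$. At $p=1/2$ we have $x_n=y_n=:t_n\downarrow0$, with $t_1\le(r+1)2^{-w}$.*

*Proof.* The bound on $t_1$ is a union bound. For $t\le1/2$ we have $\gamma(t,t)\ge t/2$ and $\varphi_{\mathsf W}(t)\le t$. Hence $f(t,t)\le t-t^2/2+rt^w<t$ for $0<t\le t_1$, and $t_n\downarrow0$.

Let $p>1/2$. Monotonicity in $p$ gives $y_n<t_n<x_n$, so $y_n\to0$. Near the origin,
$$
f(x,y)=x-3hxy+x\,O(x^2+y^2).
$$
Thus $f(x,y)-f(y,x)=(x-y)P(x,y)$ for a polynomial $P$ with no linear terms. Also $P(x,0)=f(x,0)/x\ge1$. For small $0\le y\le x$ it follows that
$$
P(x,y)\ge1-Cxy,\qquad f(y,x)\le y-xy.
$$
If $x_n\to0$, the second bound gives $\sum_nx_ny_n<\infty$. The first then keeps $x_n-y_n$ away from zero, a contradiction.

So $\limsup x_n>0$. Since $f(x,0)>x$ on $(0,1)$, we must have $\limsup x_n=1$. The bound $1-f(x,y)\le C(1-x)^2$ then gives $x_n\to1$. The case $p<1/2$ follows by exchanging $x$ and $y$. ∎

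From now on $p=1/2$. Call the configuration of a cell's children *ideal* if the central edge has the same state as the parent, all other black children are open, and all other white children are closed.

Given the state of a cell of depth $n+1$, its children are non-ideal with probability at most $mt_n$. Indeed, for an open black or closed white parent, the ideal configuration has unconditional probability $(1-t_n)^m$. For the other two parents it has probability $t_n(1-t_n)^{m-1}$, while the conditioning event has probability $t_{n+1}\le t_n$.

Let $U_n$ and $U_n'$ be the distances ($s=1$) or resistances ($s=2$) across black and white cells of depth $n$, conditioned on crossing. Put $a_n:=\mathbb E U_n$ and $g:=1+rb$, where $b=2$ for $s=1$ and $b=1/w$ for $s=2$. In particular $g=\lambda$ for $s=2$.

**Lemma 6.2.** *We have $U_n/a_n\to1$ in $L^2$ and $a_{n+1}/a_n\to g$. Moreover $a_{n+1}\ge2a_n$, and $U_n/a_n$ and $U_n'/a_n$ have bounded moments of every positive order.*

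*Proof.* Put $\sigma_n:=\|U_n/a_n-1\|_2$ and $v_n:=\|U_n'/a_n\|_2$. We prove inductively that $\sigma_n\le1/w$ and $v_n\le m$ for $n\ge1$.

The variable $U_1$ is a sum of independent bundle values in $(0,3]$, of which $r$ are at least $1/w$. Hence $\sigma_1^2\le3/a_1\le3w/r\le w^{-2}$. Clearly $v_1\le m$.

Give the edges of a rule independent weights with the depth-$n$ laws of their colours. The true and ideal outputs are both at most the sum of the weights. They differ only on an independent event of probability at most $mt_n$. Their difference thus has $L^2$ norm at most $\varepsilon_na_n$, where $\varepsilon_n:=m^{5/2}t_n^{1/2}$. Since $m$ is polynomial in $w$, Lemma 6.1 gives $\varepsilon_n\le1/(2w)$ for large $w$.

The ideal black output is one copy of $U_n$ plus $r$ independent bundle values. By monotonicity and homogeneity, each bundle value differs from $ba_n$ by at most $b\max|U_n-a_n|$, the maximum being over $5w$ copies. The mean of the output is therefore within $g\sqrt{5w}\,\sigma_na_n$ of $ga_n$. Its variance is at most
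$$
(1+5wrb^2)\sigma_n^2a_n^2\le2(g\sigma_na_n/w)^2.
$$
The ideal white output is one copy of $U_n'$ plus $3h$ copies of $U_n$. Consequently
$$
\Big|\frac{a_{n+1}}{a_n}-g\Big|\le g\sqrt{5w}\,\sigma_n+\varepsilon_n\le\frac g2,
$$
$$
\sigma_{n+1}\le\frac{\sigma_n}2+\varepsilon_n,\qquad v_{n+1}\le\frac2g(v_n+6h+\varepsilon_n)\le m.
$$
This closes the induction and, since $\varepsilon_n\to0$, proves both limits.

For the higher moments, apply the recursion of Lemma 2.2 to the larger of the two $q$th moments. Here $\kappa$ is replaced by $2$, and the first moments are at most $m$. ∎

Pieces now have four types. Call black $\mathsf c$ and white $\mathsf u$ the *principal* types.

**Lemma 6.3.** *We have $\rho_{n+1}/\rho_n\to\lambda^2$. The edge count of a principal piece of depth $n$, divided by $\rho_n$, converges in $L^2$ to $1$ for black $\mathsf c$ and to $1/6$ for white $\mathsf u$.*

*Proof.* In the ideal configuration, principal pieces have only principal children. Counting them gives the matrix
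$$
\mathbf M=\begin{pmatrix}1+5rw+2h&6h\\ 3h/2&1+2h+2r\end{pmatrix}.
$$
Since $5w^2+3D=11D+2w=\lambda+1$, we have
$$
\mathbf M\,(6,1)^{\mathsf T}=\lambda^2\,(6,1)^{\mathsf T}.
$$
A non-principal piece has exactly one non-principal child in the ideal configuration, at the central edge.

Let $\mathbf m_n$ be the vector of expected edge counts for the two principal types, and let $\alpha_n$ be its larger entry. Let $\beta_n$ be the larger expected count for the other two types. For $n\ge1$,
$$
\alpha_{n+1}\ge4\alpha_n,\qquad\beta_{n+1}\le2\beta_n+2m\alpha_n.
$$
Thus $\beta_n=O(\alpha_n)$, and $\mathbf m_{n+1}=\mathbf M\mathbf m_n+o(\alpha_n)$. For each fixed $j$ this gives $\mathbf m_{n+j}=\mathbf M^j\mathbf m_n+o(\alpha_n)$. By Perron–Frobenius, the direction of $\mathbf m_n$ tends to that of $(6,1)$, and $\rho_{n+1}/\rho_n\to\lambda^2$.

Let $\tau_n^2$ be the largest variance of an edge count among the four types. Given their states, the $m$ child cells are independent, and each holds at most two pieces. Hence
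$$
\tau_{n+1}^2\le4m\tau_n^2+O(t_n\alpha_n^2).
$$
Since $4m<\lambda^4$, we conclude that $\tau_n=o(\alpha_n)$. ∎

**Theorem 6.4.** *This deterministic two-colour EIGS has critical point $1/2$. Its critical clusters converge as in Theorem 3.4, and $\dim_{\mathrm S}(\mathfrak C)=4/3$.*

*Proof.* We check (P1)–(P4). For fixed $k$, the first $k$ generations are ideal with probability tending to one. Lemmas 6.2 and 6.3 give (P1), with $X_e=g^{-k}$, and with $W_A=\lambda^{-2k}$ or $\lambda^{-2k}/6$ according to the type.

The growth bounds in those lemmas give the ratio estimates of (P2). The moment bounds give its maximal estimate, in the form $C_q(m^{1/q}/2)^k$. Property (P3) follows from the explicit limits. Every piece of the ideal tree has a $\mathsf c$-child, so the proof of (P4) is unchanged.

Theorems 3.4 and 3.5 now apply, with
$$
\zeta=\frac{\log\lambda}{\log(1+2r)},\qquad d=\frac{\log\lambda^2}{\log(1+2r)}=2\zeta.\qquad∎
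$$

In this example the scaling limit is deterministic. The critical cluster still occupies an exponentially small fraction of the lattice, because $\lambda^2<m$. The mechanism needs two colours, since the critical fixed point of a single classical rule is interior and repelling. Whether such a rule can satisfy $\rho=\lambda^2$ remains open.

## References

1. S. Alexander and R. Orbach, *Density of states on fractals: "fractons"*, J. Physique Lett. 43 (1982), L625–L631.
2. C. Alves, R. Baldasso, C. G. Moreira and A. Teixeira, *Percolation on hierarchical lattices*, arXiv:2606.11503.
3. M. T. Barlow and B. M. Hambly, *Transition density estimates for Brownian motion on scale irregular Sierpinski gaskets*, Ann. Inst. H. Poincaré Probab. Statist. 33 (1997), 531–557.
4. A. N. Berker, M. Hinczewski and R. R. Netz, *Critical percolation phase and thermal Berezinskii–Kosterlitz–Thouless transition in a scale-free network with short-range and long-range random bonds*, Phys. Rev. E 80 (2009), 041118.
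5. D. A. Croydon, *Scaling limits of stochastic processes associated with resistance forms*, Ann. Inst. H. Poincaré Probab. Statist. 54 (2018), 1939–1968.
6. P. Erdős, *On a lemma of Littlewood and Offord*, Bull. Amer. Math. Soc. 51 (1945), 898–902.
7. I. Galis, O. Gurel-Gurevich and Y. Peled, *Effective resistance in random hierarchical networks*, arXiv:2612.15319.
8. R. B. Griffiths and M. Kaufman, *Spin systems on hierarchical lattices. Introduction and thermodynamic limit*, Phys. Rev. B 26 (1982), 5022–5032.
9. B. M. Hambly and T. Kumagai, *Diffusion on the scaling limit of the critical percolation cluster in the diamond hierarchical lattice*, Comm. Math. Phys. 295 (2010), 29–69.
10. M. Khristoforov, V. Kleptsyn and M. Triestino, *Stationary random metrics on hierarchical graphs via (min,+)-type recursive distributional equations*, arXiv:1310.6116.
11. J. Kigami, *Harmonic analysis for resistance forms*, J. Funct. Anal. 204 (2003), 399–444.
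12. J. Kigami, *Resistance forms, quasisymmetric maps and heat kernel estimates*, Mem. Amer. Math. Soc. 216 (2012), no. 1015.
13. G. Kozma and A. Nachmias, *The Alexander–Orbach conjecture holds in high dimensions*, Invent. Math. 178 (2009), 635–654.
14. Z. Neroli, *Iterated Graph Systems (I): random walks and diffusion limits*, arXiv:2603.13798.
15. Z. Neroli, *Iterated Graph Systems (II): Bernoulli percolation and critical-exponent universality classes on hierarchical lattices*, arXiv:2610.10469.
16. Z. Neroli, *Iterated Graph Systems (III): Alexander–Orbach conjecture on hierarchical lattices*, arXiv:2610.16875.
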